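# A short proof of the decomposition and spherical function theorem for finite semidirect products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group $H$ act on a finite abelian group $A$, let $K\le H$, and let $C\le A$ be $K$-invariant. Ceccherini-Silberstein, Scarabotti and Tolli decomposed the permutation representation on $(H\ltimes A)/(K\ltimes C)$. They also determined when it is multiplicity-free and computed its spherical vectors, spherical functions and intertwining operators. We prove all of this in about a page, using only complete reducibility, Schur's lemma and Frobenius reciprocity. We then correct a corollary of their theorem and recover Dunkl's formula for the $q$-analog of the nonbinary Johnson scheme.

## 1. Previous work and what is new

The theorem proved here is due to Ceccherini-Silberstein, Scarabotti and Tolli [1, Theorem 4.7, Corollary 4.8, Theorem 6.2]. It develops their earlier work [2, §5] and explains computations of Dunkl [4]. For the classical case $K=H$, $C=1$, see for example [5, §3.3]. Conditions analogous to those in the multiplicity-free criterion occur in Yakimova's criterion for Lie groups [8]. Scarabotti [6] has recently treated related actions of wreath products by Clifford theory.

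I know of no proof of the full theorem other than the one in [1]. That proof has two parts.

* **The decomposition.** It quotes the Mackey–Wigner classification and builds a function model of the irreducible representations (Proposition 4.1). It decomposes the functions on $A/C$ under $K\ltimes A$ by an explicit intertwiner (Theorem 4.5). It then induces in stages through a chain of seven equivalences.
* **The spherical functions and intertwiners.** It constructs an orthogonal basis of invariant functions and computes their norms (Theorem 5.7). It proves a character sum identity (Proposition 5.2) and two coset counts (Remark 6.1). It then evaluates inner products over the whole group, involving up to five summation variables, once for the spherical function and once for the intertwiner.

**What is new is the proof.** We describe the $(K\ltimes C)$-fixed vectors of an arbitrary representation by their components in the eigenspaces of $A$. Counting these vectors gives the decomposition and the criterion. Translating one of them gives the intertwiner, already expanded in characters, and the spherical function is a special case. None of the auxiliary results listed above is needed. The part of the Mackey–Wigner classification that the statement involves is proved along the way.

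The ingredients are classical. Decomposing into eigenspaces of $A$ is the idea behind the little group method of Wigner and Mackey [7, §8.2]. For induced representations, our lemma is a concrete instance of Mackey's restriction formula [7, §7.3]. We use neither result.

The whole proof is in Section 3. Section 4 rewrites the formulas in the notation of [1], constants included. Section 5 gives two consequences. Result numbers for [1] refer to the arXiv version.

## 2. Statement

### Conventions

Groups are finite. Representations are complex, unitary and finite-dimensional. Inner products are linear in the first variable, and a sum over a coset space runs over representatives. We write $L(X)$ for the functions on $X$ and $V^S$ for the $S$-fixed vectors of $V$.

If $U$ is a representation of $S\le G$, then $\operatorname{Ind}_S^GU$ is the orthogonal sum $\bigoplus_{g\in G/S}gU$. Frobenius reciprocity [7, §§3.3, 7.2] says that restriction to $U$ gives
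$$\operatorname{Hom}_G(\operatorname{Ind}_S^GU,V)\cong\operatorname{Hom}_S(U,V).$$
In particular, $\operatorname{Hom}_G(L(G/S),V)\cong V^S$.

The pair $(G,S)$ is a *Gelfand pair* if $L(G/S)$ is multiplicity-free. Each irreducible constituent $W$ then has a unit $S$-fixed vector $v$, unique up to a phase, called its *spherical vector*. The *spherical function* is $g\mapsto\langle v,gv\rangle$. The intertwiner $W\to L(G/S)$, unique up to a scalar, sends $w$ to the function $g\mapsto\langle w,gv\rangle$.

### Setting

Put
$$G=H\ltimes A,\qquad M=K\ltimes C,\qquad X=G/M.$$
We regard $A$ and $H$ as subgroups of $G$ and write the elements of $G$ as $ah$.

The group $H$ acts on the characters $\psi\in\widehat A$ by $(h\psi)(a)=\psi(h^{-1}ah)$. Let $H_\psi$ and $K_\psi$ be the stabilizers of $\psi$ in $H$ and $K$. The set $C^\perp$ of characters trivial on $C$ is $K$-stable. Let $\Theta$ be a set of representatives of its $K$-orbits.

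Let $\sigma$ be an irreducible representation of $H_\psi$ on a space $U$. Since $H_\psi$ fixes $\psi$, the group $AH_\psi$ acts on $U$ by $as\mapsto\overline{\psi(a)}\,\sigma(s)$. Define
$$W(\psi,\sigma)=\operatorname{Ind}_{AH_\psi}^GU=\bigoplus_{t\in H/H_\psi}tU,\qquad m(\psi,\sigma)=\dim U^{K_\psi}.$$
Thus $\dim W(\psi,\sigma)=[H:H_\psi]\dim\sigma$, and $m(\psi,\sigma)$ is the multiplicity of $\sigma$ in $L(H_\psi/K_\psi)$. For $h\in H$, let ${}^h\sigma$ be the representation $s\mapsto\sigma(h^{-1}sh)$ of $H_{h\psi}$.

Finally, for a given $\theta\in\Theta$ and $x\in H$, define
$$e_x(ah)=\begin{cases}(x\theta)(a)&\text{if }hK=xK,\\ 0&\text{otherwise.}\end{cases}$$
This is a function on $X$, because $x\theta$ is trivial on $xCx^{-1}$. It depends only on $xK_\theta$, and $he_x=e_{hx}$ for $h\in H$.

**Theorem.**

**(a) Decomposition.** *Each $W(\psi,\sigma)$ is irreducible. We have $W(\psi,\tau)\cong W(\xi,\sigma)$ if and only if $\psi=h\xi$ and $\tau\cong{}^h\sigma$ for some $h\in H$. Moreover,*
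$$L(X)\cong\bigoplus_{\theta\in\Theta}\ \bigoplus_{\sigma\in\widehat{H_\theta}}m(\theta,\sigma)\,W(\theta,\sigma).\tag{1}$$
*The total multiplicity of $W(\xi,\sigma)$ in $L(X)$ is*
$$\sum_{\theta\in\Theta\cap H\xi}m(\theta,{}^{h_\theta}\sigma),\qquad\text{where }h_\theta\xi=\theta.\tag{2}$$
*For trivial $\sigma$ this equals $|\Theta\cap H\xi|$.*

**(b) Criterion.** *$(G,M)$ is a Gelfand pair if and only if both of the following hold:*

* *(i) distinct elements of $\Theta$ lie in distinct $H$-orbits;*
* *(ii) $(H_\theta,K_\theta)$ is a Gelfand pair for every $\theta\in\Theta$.*

**(c) Spherical vectors, intertwiners and spherical functions.** *Let $\theta\in\Theta$, $W=W(\theta,\sigma)$ and $N=[K:K_\theta]$. Let $u\in U$ be a unit $K_\theta$-fixed vector, and put $\varphi(s)=\langle u,su\rangle$ for $s\in H_\theta$. Then*
$$v=\frac1{\sqrt N}\sum_{k\in K/K_\theta}ku\tag{3}$$
*is a unit $M$-fixed vector of $W$. For $w\in W$, the function $c_w(g)=\langle w,gv\rangle$ is*
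$$c_w=\frac1{\sqrt N}\sum_{x\in H/K_\theta}\langle w,xu\rangle\,e_x.\tag{4}$$
*The function $\Phi(g)=\langle v,gv\rangle$ is*
$$\Phi=\frac1N\sum_{x\in KH_\theta/K_\theta}\varphi(s_x)\,e_x,\tag{5}$$
*where $x=ks_x$ is any factorization with $k\in K$ and $s_x\in H_\theta$.*

Part (c) does not assume that $(G,M)$ is a Gelfand pair. When it is, (1) shows that (5) lists all its spherical functions, as $\theta$ runs over $\Theta$ and $\varphi$ over the spherical functions of $(H_\theta,K_\theta)$.

## 3. Proof

### Weights

Since $A$ is abelian, every representation $V$ of $G$ is the orthogonal sum of its *weight spaces*
$$V_\psi=\{v\in V: av=\overline{\psi(a)}\,v\text{ for all }a\in A\},\qquad\psi\in\widehat A.$$
From $ah=h(h^{-1}ah)$ we get $hV_\psi=V_{h\psi}$.

**Lemma.** *For every representation $V$ of $G$, the following map is an isomorphism:*
$$\bigoplus_{\theta\in\Theta}(V_\theta)^{K_\theta}\longrightarrow V^M,\qquad(u_\theta)\longmapsto\sum_{\theta\in\Theta}\ \sum_{k\in K/K_\theta}ku_\theta.$$

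*Proof.* Write $v=\sum v_\psi$ with $v_\psi\in V_\psi$. Then $C$ fixes $v$ exactly when $v_\psi=0$ for all $\psi\notin C^\perp$. The group $K$ fixes $v$ exactly when $v_{k\psi}=kv_\psi$ for all $k$ and $\psi$. So an $M$-fixed vector is determined by its components $v_\theta$ with $\theta\in\Theta$, and each $v_\theta$ is $K_\theta$-fixed. Conversely, given $K_\theta$-fixed vectors $u_\theta\in V_\theta$, the rule $v_{k\theta}=ku_\theta$ is well defined and produces a vector satisfying both conditions. ∎

### Proof of (a)

A linear map from the space of $\tau$ to $V$ is $A$-equivariant exactly when its image lies in $V_\psi$. Frobenius reciprocity therefore gives
$$\operatorname{Hom}_G(W(\psi,\tau),V)\cong\operatorname{Hom}_{H_\psi}(\tau,V_\psi).\tag{6}$$

First take $V=W(\xi,\sigma)$. Its summands $tU$ have the distinct weights $t\xi$, so they are its nonzero weight spaces. Hence $V_\psi=0$ unless $\psi=h\xi$ for some $h\in H$, in which case $V_\psi=hU$ affords ${}^h\sigma$. By Schur's lemma, (6) has dimension $1$ if $\psi=h\xi$ and $\tau\cong{}^h\sigma$ for some $h$, and dimension $0$ otherwise. This proves both irreducibility and the criterion for equivalence.

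Now let $V$ be arbitrary. Apply the Lemma, decompose each $V_\theta$ under $H_\theta$, and use (6):
$$\dim\operatorname{Hom}_G(L(X),V)=\dim V^M=\sum_{\theta\in\Theta}\dim(V_\theta)^{K_\theta}=\sum_{\theta,\sigma}m(\theta,\sigma)\dim\operatorname{Hom}_G(W(\theta,\sigma),V).$$
Thus every irreducible $V$ occurs equally often on the two sides of (1). Collecting equivalent summands gives (2). For trivial $\sigma$, every term of (2) is $1$.

### Proof of (b)

Suppose that $L(X)$ is multiplicity-free. Then (2) with $\sigma$ trivial gives (i), and (1) gives (ii). Conversely, (i) makes the representations $W(\theta,\sigma)$ in (1) pairwise inequivalent, and (ii) makes their coefficients at most $1$.

### Proof of (c)

The Lemma shows that $v$ is $M$-fixed. The $N$ unit vectors $ku$ in (3) have distinct weights, so they are orthogonal and $\|v\|=1$.

For $h\in H$ we have $hv=N^{-1/2}\sum_{x\in hK/K_\theta}xu$, and $xu$ has weight $x\theta$. Therefore
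$$\langle w,ahv\rangle=\frac1{\sqrt N}\sum_{x\in hK/K_\theta}\langle w,xu\rangle\,(x\theta)(a).$$
This is (4) evaluated at $ah$.

Now put $w=v$. The vector $xu$ is orthogonal to $v$ unless its weight $x\theta$ equals $k\theta$ for some $k\in K$, that is, unless $x=ks$ with $s\in H_\theta$. In that case only the summand $ku$ of $v$ contributes, and
$$\langle v,xu\rangle=N^{-1/2}\langle ku,ksu\rangle=N^{-1/2}\varphi(s).$$
So $\varphi(s)$ depends only on $xK_\theta$, and (4) becomes (5). ∎

## 4. The formulas in the notation of [1]

Parts (a) and (b) are Theorem 4.7 and Corollary 4.8 of [1], where (i) is written $\Xi=\Theta$. We check that (3)–(5) are the three assertions of Theorem 6.2 there. This is only a change of notation.

The space $X$ maps onto $H/K$, and the fibre over $y=xK$ is identified with $B_y=A/xCx^{-1}$ by $a\mapsto axM$. For a character $\chi$ of $B_y$, [1] writes $\chi^\sharp$ for its extension by zero to $X$. Thus $e_x=\chi^\sharp$ for the pair $(y,\chi)=(xK,x\theta)$. These pairs correspond bijectively to the cosets $xK_\theta$. They are the pairs denoted in [1] by $\chi\in\widehat{B_y}_{,\theta}$.

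**The spherical vector.** Let $P:W\to U$ be the orthogonal projection. The usual identification of $W$ with a space of $U$-valued functions on $G$ sends $w$ to $F_w(g)=P(g^{-1}w)$. It satisfies $F_w(ah)=(h\theta)(a)P(h^{-1}w)$.

Now $v=(|K||K_\theta|)^{-1/2}\sum_{k\in K}ku$, and $P(xu)=0$ for $x\in H\setminus H_\theta$. Hence
$$F_v(ah)=\frac{(h\theta)(a)}{\sqrt{|K||K_\theta|}}\sum_{s\in h^{-1}K\cap H_\theta}\sigma(s)u.$$
This is Theorem 6.2(1).

**The spherical function.** In [1], $\Gamma_\theta$ is a set of representatives for the $K$-orbits of the pairs $(z,\chi)=(xK,x\theta)$ with $x\in KH_\theta$, and $h_0(\chi)$ is our $s_x$. The stabilizers in $K$ of $z$ and of $(z,\chi)$ are denoted $K_z$ and $K_\chi$, and
$$\Lambda_{z,\chi}=\frac1{|K_z|}\sum_{k\in K}k\chi^\sharp.$$
The functions $e_x$ in one $K$-orbit thus add up to $(|K_z|/|K_\chi|)\Lambda_{z,\chi}$. Grouping (5) by orbits gives
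$$\Phi=\frac{|K_\theta|}{|K|}\sum_{(z,\chi)\in\Gamma_\theta}\frac{|K_z|}{|K_\chi|}\,\varphi(h_0(\chi))\,\Lambda_{z,\chi}.\tag{7}$$
This is Theorem 6.2(2).

**The intertwiner.** The normalized intertwiners of [1] are, by definition,
$$Sw=\sqrt{\frac{\dim W}{|X|}}\;c_w,\qquad(Tu')(s)=\sqrt{\frac{\dim\sigma}{[H_\theta:K_\theta]}}\;\langle u',su\rangle\quad(u'\in U,\ s\in H_\theta).$$
Put $B=A/C$ and $f=F_w|_H$. In (4), write $x=ts$ with $t\in H/H_\theta$ and $s\in H_\theta/K_\theta$. Then $\langle w,tsu\rangle=\langle f(t),su\rangle$. Since $|X|=|B|\,[H:K]$, we have
$$\frac{\dim W}{|X|\,N}=\frac{\dim\sigma}{|B|\,[H_\theta:K_\theta]}.$$
Consequently
$$Sw=\frac1{\sqrt{|B|}}\sum_{t\in H/H_\theta}\ \sum_{s\in H_\theta/K_\theta}[Tf(t)](s)\,e_{ts}.$$
This is Theorem 6.2(3).

## 5. Two consequences

Evaluate (5) at $ah$. The cosets $xK_\theta\subseteq hK$ correspond bijectively to the characters $\psi=x\theta\in hK\theta$, and $x\in KH_\theta$ exactly when $\psi\in K\theta$. Therefore
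$$\boxed{\ \Phi(ah)=\frac1{|K\theta|}\sum_{\psi\in K\theta\cap hK\theta}\psi(a)\,\varphi(k_\psi^{-1}h\,l_\psi)\ }\tag{8}$$
where $k_\psi,l_\psi\in K$ are any elements with $\psi=k_\psi\theta=hl_\psi\theta$.

### 5.1. A correction

Corollary 6.3 of [1] evaluates $\Phi$ on the fibre over $z$ by a single term of (7). It relies on the assertion in Lemma 5.5 there that $\Gamma_\theta$ contains at most one pair with first entry $z$. Both can fail, even for Gelfand pairs.

Let $H=S_3=\langle\rho,\kappa\rangle$, with $\rho$ of order $3$ and $\kappa$ of order $2$. Let $A=\langle b\rangle$ have order $3$, with $\rho$ acting trivially and $\kappa$ by inversion. Take $K=\langle\kappa\rangle$ and $C=1$.

Then $\Theta=\{1,\theta\}$, where $\theta(b)=\omega=e^{2\pi i/3}$. The two pairs of stabilizers are $(S_3,S_2)$ and $(\langle\rho\rangle,1)$, so $(G,M)$ is a Gelfand pair by (b). For $\varphi(\rho^j)=\omega^j$, formula (8) gives
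$$\Phi(b^p\rho^j)=\tfrac12\left(\omega^{p+j}+\omega^{-p-j}\right).$$
For $z=\rho^jK$ with $j\in\{1,2\}$ we have $K_z=1$. A single term of (7) with first entry $z$ therefore has modulus $1/2$ on the fibre over $z$. However, $\Phi(b^{-j}\rho^j)=1$.

The corollary becomes correct if one sums over all pairs in $\Gamma_\theta$ with first entry $z$, or equivalently uses (8). Theorem 6.2 of [1] is unaffected, as Section 4 shows.

### 5.2. Dunkl's spherical functions

We use two classical facts.

* The group $\mathrm{GL}_n(\mathbb F_q)$ and the stabilizer of an $r$-dimensional subspace $R$ form a Gelfand pair. Its spherical functions are indexed by $0\le\alpha\le\min(r,n-r)$. Their values at a subspace $R'$ depend only on $i=\dim(R\cap R')$ and are given by normalized $q$-Hahn polynomials [4]. We denote these values by $Q^{n,r}_\alpha(i)$.
* Let $\varepsilon$ be a nontrivial additive character of $\mathbb F_q$, and let $a:\mathbb F_q^i\to\mathbb F_q^d$ have rank $p$. The sum of $\varepsilon(\operatorname{tr}\Omega a)$ over all maps $\Omega:\mathbb F_q^d\to\mathbb F_q^i$ of rank $\ell$ is the $q$-Krawtchouk value $\mathcal K_\ell(p;i,d)$ [3].

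Let $R_0\le E_0$ and $R_1\le E_1$ be vector spaces over $\mathbb F_q$, with $\dim E_j=n_j$ and $\dim R_j=r_j$. The $q$-analog of the nonbinary Johnson scheme is the case
$$H=\mathrm{GL}(E_0)\times\mathrm{GL}(E_1),\qquad A=\operatorname{Hom}(E_1,E_0),$$
$$K=\operatorname{Stab}_H(R_0,R_1),\qquad C=\{a:aR_1\subseteq R_0\}.$$

Identify $\widehat A$ with $\operatorname{Hom}(E_0,E_1)$ by the pairing $\varepsilon(\operatorname{tr}\Omega a)$. Since $A/C=\operatorname{Hom}(R_1,E_0/R_0)$, we have $C^\perp=\operatorname{Hom}(E_0/R_0,R_1)$. The $K$-orbits on this space are the rank classes, and $H$ preserves rank. So (i) holds.

Let $\theta\in C^\perp$ have rank $\ell$. The group $H_\theta$ maps onto $\mathrm{GL}(\ker\theta)\times\mathrm{GL}(E_1/\operatorname{im}\theta)$. To lift a pair of automorphisms, choose complements to $\ker\theta$ and $\operatorname{im}\theta$, and act trivially on the first complement and on $\operatorname{im}\theta$. Hence $H_\theta/K_\theta$, which is the orbit of $(R_0,R_1/\operatorname{im}\theta)$, is a product of two Grassmannians under the product of their general linear groups. So (ii) holds, and $(G,M)$ is a Gelfand pair.

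Let $h(R_0,R_1)=(R_0',R_1')$ and $i_j=\dim(R_j\cap R_j')$. These dimensions depend only on $KhK$, so the factor $\varphi(k_\psi^{-1}hl_\psi)$ is the same in every term of (8). The set $K\theta\cap hK\theta$ consists of the rank $\ell$ maps
$$E_0/(R_0+R_0')\longrightarrow R_1\cap R_1'.$$
Let $p$ be the rank of the map $R_1\cap R_1'\to E_0/(R_0+R_0')$ induced by $a$. Then (8) reads
$$\Phi(ah)=Q^{n_0-\ell,\,r_0}_\alpha(i_0)\;Q^{n_1-\ell,\,r_1-\ell}_\beta(i_1-\ell)\;\frac{\mathcal K_\ell(p;\,i_1,\,n_0-2r_0+i_0)}{\mathcal K_\ell(0;\,r_1,\,n_0-r_0)}$$
when $\ell\le\min(i_1,\,n_0-2r_0+i_0)$. Otherwise the sum is empty and $\Phi(ah)=0$. This is Dunkl's formula [4], as given in [1, Theorem 8.7(3)].
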